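\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{\it Claim}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{{\rm div\,}}

\begin{document}

\title[Fractional Kolmogorov operator and barriers]{Fractional Kolmogorov operator and barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Kinzebulatov-Sem\"{e}nov two-sided bound on the heat kernel of the fractional Laplacian with repelling Hardy-type drift. It consists of comparing solutions of the forward equation with three explicit functions.
\end{abstract}

\maketitle

\section{Introduction}

The operator $(-\Delta)^{\frac{\alpha}{2}}-b\cdot\nabla$, $1<\alpha<2$, describes an isotropic $\alpha$-stable process in $\R^d$ carried along by a vector field $b$. When $b$ is in the appropriate Kato class, its heat kernel is comparable on bounded time intervals to $e^{-t(-\Delta)^{\frac{\alpha}{2}}}(x,y)$, by a theorem of Bogdan and Jakubowski \cite{BJ}. This fails for drifts that scale in the same way as the fractional Laplacian. Kinzebulatov, Sem\"{e}nov and Szczypkowski \cite{KSS} showed that the attracting Hardy drift makes the heat kernel blow up at $y=0$.

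Our subject is the repelling Hardy drift,
\begin{equation}
\label{op}
\Lambda=(-\Delta)^{\frac{\alpha}{2}}-b\cdot\nabla, \qquad b(x)=\kappa|x|^{-\alpha}x, \qquad 0<\kappa<\infty, \quad d\geq 3.
\end{equation}
Kinzebulatov and Sem\"{e}nov \cite{KS} constructed the semigroup $e^{-t\Lambda}$ and proved that
\begin{equation}
\label{ulb}
\tag{$ULB_w$}
e^{-t\Lambda}(x,y)\approx e^{-t(-\Delta)^{\frac{\alpha}{2}}}(x,y)\,\bigl(1\wedge t^{-\frac{1}{\alpha}}|y|\bigr)^{\beta}, \qquad x,y\in\R^d, \quad t>0,
\end{equation}
with an exponent $\beta\in\,]0,\alpha[$ determined by $\kappa$. (The sign $\approx$ says that each side is at most a constant multiple of the other.) Their proof is the only one known to us. It passes through a weighted Nash estimate, obtained from an abstract desingularization theorem and the Lumer-Phillips Theorem. It continues with Duhamel estimates in several regions, an induction for the weighted upper bound, and the 3P inequality and a chaining argument for the lower bound. The semigroup is constructed by means of vector-valued $L^r$ inequalities for Markov generators.

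We prove \eqref{ulb}, together with the existence of the semigroup, for the same range of $d$, $\alpha$, $\kappa$ and without these tools. The key observation is that the forward equation $(\partial_t+\Lambda^*)u=0$ still obeys the comparison principle if an arbitrary bounded part $Ju$ of the incoming jumps is treated as a source:
$$
(\partial_t+\Lambda^*+J)u=Ju.
$$
Since the mass of $u$ is conserved, this source is easy to estimate. The proof has three steps.

\begin{enumerate}
\item[(a)] If $J$ consists of the long jumps, then $Ju$ is bounded \emph{above} in terms of the mass of $u$. One explicit supersolution then gives the upper bound without the weight, for all $x$, $y$, $t$ at once.

\item[(b)] By (a), the solution at time $1$ is dominated by a resolvent. The latter is bounded by a time-independent barrier that equals a multiple of $|y|^\beta-|y|^\gamma$, $\gamma>\beta$, near the origin. This is the weighted upper bound.

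\item[(c)] By (a), half of the mass stays near its starting point, so $Ju$ is also bounded \emph{below}. The barrier from (b), with $|y|^\beta+|y|^\gamma$ in place of $|y|^\beta-|y|^\gamma$ and multiplied by $t$, is then a subsolution. This is the weighted lower bound.
\end{enumerate}

Several of the ideas have earlier sources. From \cite{KS} we take the approximation of $b$, the identity $\Lambda^*|y|^\beta=0$, the remark that $\dv b>0$ compensates for the drift near the origin, and the plan of deducing convergence of the approximations from a gradient bound. (They prove the gradient bound in $L^r$, $r>1$; we use $L^1$, where a Khas'minskii-type argument suffices.) The removal of long jumps goes back to Meyer \cite{Me}, and was applied to heat kernel bounds by Barlow, Grigor'yan and Kumagai \cite{BGK}. Playing a non-local operator against an integral bound on the solution is the mechanism of the nonlinear maximum principles of C\'{o}rdoba-C\'{o}rdoba \cite{CC} and Constantin-Vicol \cite{CV}, and of the barrier arguments of Imbert, Mouhot and Silvestre \cite{IMS}. Test functions with the tail $|y|^{-d-\alpha}$ are used in \cite{BV}.

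For the Schr\"{o}dinger operator $(-\Delta)^{\frac{\alpha}{2}}+\kappa|x|^{-\alpha}$, the analogue of \eqref{ulb} is due to Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV} and to Jakubowski and Wang \cite{JW}. Correcting a harmonic power by a second power, as in (b) and (c), is a familiar device in that circle of problems; in particular, \cite{CKSV} finds the order of vanishing by means of sub- and superharmonic functions.

No result of \cite{KS} or \cite{KSS} is used below. We rely only on classical facts about the fractional Laplacian and on the perturbation theorem for holomorphic semigroups. They are stated where needed.

\smallskip

\tableofcontents

\section{Comparison principle in $L^1$}

All functions are real-valued. We write $\langle u\rangle:=\int_{\R^d}u$, $\langle u,v\rangle:=\langle uv\rangle$, $v_\pm:=(\pm v)\vee 0$, and $B_r:=\{|y|<r\}$. Put $A:=(-\Delta)^{\frac{\alpha}{2}}$, that is,
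$$
Av=\lim_{r\downarrow 0}A_rv, \qquad A_rv(y):=\int_{|z|>r}\bigl(v(y)-v(y+z)\bigr)\nu(z)dz, \qquad \nu(z):=c_{d,\alpha}|z|^{-d-\alpha}.
$$
For $v\in W^{2,1}$ the limit exists in $L^1$, because $\|2v-v(\cdot+z)-v(\cdot-z)\|_1\leq C\|v\|_{W^{2,1}}(1\wedge|z|^2)$.

The following inequality of Kato type says that adding to $A$ a part of its own jump kernel does not destroy the comparison principle.

\begin{lemma}
\label{lem_comp}
Let $\mathsf f$ be a $C^1$ vector field, bounded together with its derivatives. Let $j$ be a bounded measurable function with $0\leq j(t,y,z)\leq\nu(y-z)$, and set
$$
Jv(t,y):=\int_{\R^d}j(t,y,z)v(t,z)dz.
$$
Suppose that $v\in C^1([0,T],L^1)$, that $v(t)\in W^{2,1}$ for all $t$, and that for some $\mathcal E\in L^1$
$$
\partial_tv+Av+\dv(\mathsf fv)+Jv\leq\mathcal E, \qquad 0<t<T.
$$
Then $\|v_+(T)\|_1\leq\|v_+(0)\|_1+T\|\mathcal E\|_1$.
\end{lemma}

\begin{proof}
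Note that $J$ is bounded on $L^1$. Fix $t$ and let $\Omega:=\{y\mid v(t,y)>0\}$. In the double integral $\langle\mathbf 1_\Omega A_rv\rangle$, the contribution of $\Omega\times\Omega$ vanishes by antisymmetry. So
\begin{align*}
\langle\mathbf 1_\Omega A_rv\rangle&=\int_\Omega\int_{\Omega^c}\bigl(v(y)-v(z)\bigr)\nu(y-z)\mathbf 1_{|y-z|>r}\,dzdy\\
&\geq\int_\Omega\int_{\R^d}v_-(z)j(t,y,z)\mathbf 1_{|y-z|>r}\,dzdy.
\end{align*}
Letting $r\downarrow0$ gives $\langle\mathbf 1_\Omega Av\rangle\geq\langle\mathbf 1_\Omega Jv_-\rangle\geq-\langle\mathbf 1_\Omega Jv\rangle$. Moreover, $\langle\mathbf 1_\Omega\,\dv(\mathsf fv)\rangle=\langle\dv(\mathsf fv_+)\rangle=0$. Hence $\langle\mathbf 1_\Omega\partial_tv\rangle\leq\|\mathcal E\|_1$. It remains to integrate in $t$, using $v_+(T)-v_+(0)=\int_0^T\mathbf 1_{\{v>0\}}\partial_tv\,dt$.
\end{proof}

\section{Heat kernel of $\Lambda=(-\Delta)^{\frac{\alpha}{2}}-\kappa|x|^{-\alpha}x\cdot\nabla$: the results}

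\label{sect_res}

From now on $d\geq3$, $1<\alpha<2$, $\kappa>0$. The letters $c$, $C$ denote positive constants that depend only on $d$, $\alpha$, $\kappa$ and may change from line to line. The same dependence is understood in $\approx$ and $O(\cdot)$.

\medskip

\textbf{1.}~The operator \eqref{op} is realized exactly as in \cite{KS}. For $\eps>0$ let
$$
|x|_\eps:=\sqrt{|x|^2+\eps}, \qquad U_\eps(x):=\kappa|x|_\eps^{-\alpha}, \qquad b_\eps(x):=U_\eps(x)x,
$$
$$
\Lambda^\eps:=A-b_\eps\cdot\nabla, \qquad (\Lambda^\eps)^*:=A+\dv(b_\eps\,\cdot\,).
$$
The field $b_\eps$ is bounded together with all its derivatives. Its Jacobian matrix is $Db_\eps=U_\eps\bigl(I-\alpha|x|_\eps^{-2}\,x\otimes x\bigr)$. Since $\alpha<2$, the operator norm and the trace of this matrix satisfy
\begin{equation}
\label{b_est}
|Db_\eps|\leq U_\eps, \qquad (d-\alpha)U_\eps\leq\dv b_\eps\leq d\,U_\eps.
\end{equation}
Let $\mathcal D:=\bigcap_{n}W^{n,1}$. By the Sobolev embedding, $\mathcal D\subset W^{n,r}$ for all $n$ and $1\leq r\leq\infty$.

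\begin{proposition}
\label{prop_eps}
The operator $-\Lambda^\eps$ with domain $(1+A)^{-1}L^r$ generates a positivity preserving contraction $C_0$ semigroup $P^\eps_t$ in $L^r$, $1\leq r<\infty$. So does $-(\Lambda^\eps)^*$ in $L^1$; we denote its semigroup by $T_t^\eps$. For $f,h\in\mathcal D$, the functions $t\mapsto P_t^\eps h$, $t\mapsto T_t^\eps f$ are of class $C^1([0,\infty[,W^{n,1})$ for all $n$, and
$$
\langle P^\eps_th,f\rangle=\langle h,T^\eps_tf\rangle, \qquad \langle T_t^\eps f\rangle=\langle f\rangle.
$$
\end{proposition}

\begin{proposition}
\label{prop_lim}
For $1\leq r<\infty$, the operators $P_t^\eps$ converge strongly in $L^r$ as $\eps\downarrow0$, uniformly in $t\geq0$. Their limit, denoted by $e^{-t\Lambda}$, is a positivity preserving contraction $C_0$ semigroup.
\end{proposition}

Both propositions are proved in Section \ref{sect_constr}, using nothing from Sections \ref{sect_ub}--\ref{sect_lb}.

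\medskip

\textbf{2.}~Next, we define the weight. For $0<\sigma<\alpha$ and $y\neq0$ one has the classical formula (see e.g.\,\cite{Kw})
$$
A|y|^\sigma=-(d+\sigma-\alpha)K(\sigma)|y|^{\sigma-\alpha}, \qquad K(\sigma):=\frac{2^{\alpha-1}\sigma}{d+\sigma-\alpha}\,\frac{\Gamma(\frac{d+\sigma}{2})\Gamma(\frac{\alpha-\sigma}{2})}{\Gamma(\frac{d+\sigma-\alpha}{2})\Gamma(1-\frac{\sigma}{2})}.
$$
Thus, for the formal adjoint $\Lambda^*:=A+\dv(b\,\cdot\,)$, applied pointwise away from the origin,
\begin{equation}
\label{power}
\Lambda^*|y|^\sigma=m(\sigma)|y|^{\sigma-\alpha}, \qquad m(\sigma):=(d+\sigma-\alpha)\bigl(\kappa-K(\sigma)\bigr).
\end{equation}
The function $K$ is continuous, $K(0+)=0$ and $K(\alpha-)=\infty$. We can therefore fix $0<\beta<\gamma<\alpha$ such that
$$
m(\beta)=0, \qquad m(\gamma)<0.
$$
The equation $K(\beta)=\kappa$ is the one that defines $\beta$ in \cite{KS}. (The proofs work for any root, so the theorems below show that there is only one.) Set
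$$
\psi_t(y):=\bigl(1\wedge t^{-\frac1\alpha}|y|\bigr)^\beta.
$$
The weight used in \cite{KS} lies between $\psi_t$ and $(1+\frac\beta2)\psi_t$.

\begin{theorem}
\label{thm_ub}
For each $t>0$, the operator $e^{-t\Lambda}$ has a non-negative integral kernel, and
$$
e^{-t\Lambda}(x,y)\leq Ce^{-tA}(x,y), \qquad x,y\in\R^d.
$$
\end{theorem}

\begin{theorem}
\label{thm_ubw}
For all $t>0$ and $x,y\in\R^d$,
\begin{equation}
\label{ubw}
\tag{$UB_w$}
e^{-t\Lambda}(x,y)\leq Ce^{-tA}(x,y)\psi_t(y).
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm_lbw}
For all $t>0$ and $x,y\in\R^d$,
\begin{equation}
\label{lbw}
\tag{$LB_w$}
e^{-t\Lambda}(x,y)\geq c\,e^{-tA}(x,y)\psi_t(y).
\end{equation}
\end{theorem}

Theorems \ref{thm_ubw} and \ref{thm_lbw} together are \eqref{ulb}. The weighted Nash estimate $e^{-t\Lambda}(x,y)\leq Ct^{-\frac d\alpha}\psi_t(y)$, the starting point in \cite{KS}, is here a consequence of \eqref{ubw}.

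\medskip

\textbf{3.}~We make three reductions. First, by \cite{BG}, $e^{-tA}(x,y)\approx\Phi_t(x-y)$, where
$$
\Phi_t(y):=t\bigl(t^{\frac2\alpha}+|y|^2\bigr)^{-\frac{d+\alpha}{2}}=t^{-\frac d\alpha}\phi(t^{-\frac1\alpha}y), \qquad \phi:=\Phi_1.
$$
So we may work with $\Phi_t$ instead of $e^{-tA}$.

Second, it is enough to prove the bounds for a.e.\,$(x,y)$. Indeed, we take as the representative of the kernel at $(x,y)$ the upper limit of its averages over $(x+B_r)\times(y+B_r)$ as $r\downarrow0$. An a.e.\,inequality between the kernel and a continuous function then holds at every point.

Third, it is enough to prove \eqref{ubw} and \eqref{lbw} for $t=1$. Indeed, the dilations $S_\ell h:=h(\ell\,\cdot)$ satisfy $\Lambda^{\eps/\ell^2}S_\ell=\ell^\alpha S_\ell\Lambda^\eps$. Hence $e^{-t\Lambda}S_\ell=S_\ell e^{-\ell^\alpha t\Lambda}$, and
$$
e^{-t\Lambda}(x,y)=t^{-\frac d\alpha}e^{-\Lambda}(t^{-\frac1\alpha}x,t^{-\frac1\alpha}y).
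$$

\section{Proof of Theorem \ref{thm_ub}: The upper bound without weight}

\label{sect_ub}

Fix $x\in\R^d$ and $\tau,\eps>0$. For $t\geq0$ put
$$
\rho(t,y):=\bigl((t+\tau)^{\frac2\alpha}+|y-x|^2\bigr)^{\frac12}, \qquad \Phi(t,y):=\Phi_{t+\tau}(y-x)=(t+\tau)\rho^{-d-\alpha}.
$$
Then $\Phi(t)\in\mathcal D$, $\langle\Phi(t)\rangle=\langle\phi\rangle$, and
$$
|\nabla\rho|\leq1, \qquad |\nabla\Phi|\leq(d+\alpha)\rho^{-1}\Phi, \qquad |\nabla^2\Phi|\leq C\rho^{-2}\Phi.
$$
For $0<\delta\leq\frac12$, let $J$ be the operator with the bounded kernel
$$
j(t,y,z):=\nu(y-z)\mathbf 1_{|y-z|>\delta\rho(t,y)}.
$$

\begin{claim}
\label{claim_super}
There is $\delta=\delta(d,\alpha,\kappa)$ such that $\bigl(\partial_t+(\Lambda^\eps)^*+J\bigr)\Phi\geq\rho^{-d-\alpha}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_super}]
\textit{The time derivative.} Since $(t+\tau)^{\frac2\alpha-1}\leq\rho^{2-\alpha}$,
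$$
\partial_t\Phi=\rho^{-d-\alpha}-\tfrac{d+\alpha}{\alpha}(t+\tau)^{\frac2\alpha-1}\rho^{-2}\Phi\geq\rho^{-d-\alpha}-C\rho^{-\alpha}\Phi.
$$

\textit{The drift.} By \eqref{b_est},
$$
\dv(b_\eps\Phi)\geq U_\eps\Bigl(d-\alpha-(d+\alpha)\frac{|y|}{\rho}\Bigr)\Phi.
$$
The right-hand side is negative only if $|y|>\frac{d-\alpha}{d+\alpha}\rho$, and in that case $U_\eps|y|\leq\kappa|y|^{1-\alpha}\leq C\rho^{1-\alpha}$. So $\dv(b_\eps\Phi)\geq-C\rho^{-\alpha}\Phi$ everywhere.

\textit{The jumps.} By the choice of $J$,
$$
(A+J)\Phi(y)=\frac12\int_{|z|\leq\delta\rho}\bigl(2\Phi(y)-\Phi(y+z)-\Phi(y-z)\bigr)\nu(z)dz+\Phi(y)\int_{|z|>\delta\rho}\nu(z)dz,
$$
where $\rho=\rho(t,y)$. For $|z|\leq\frac\rho2$ we have $\rho(t,y+z)\geq\frac\rho2$, and so $|\nabla^2\Phi(y+z)|\leq C\rho^{-2}\Phi(y)$. By Taylor's formula the first term is at least $-C\rho^{-\alpha}\Phi$. The second term equals $c\,\delta^{-\alpha}\rho^{-\alpha}\Phi$.

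Adding up, we get
$$
\bigl(\partial_t+(\Lambda^\eps)^*+J\bigr)\Phi\geq\rho^{-d-\alpha}+(c\,\delta^{-\alpha}-C)\rho^{-\alpha}\Phi,
$$
with $c$, $C$ independent of $\delta$. Take $\delta$ so small that $c\,\delta^{-\alpha}\geq C$.
\end{proof}

Let $u(t):=T_t^\eps\Phi(0)$. Then $u\geq0$ and $\langle u(t)\rangle=\langle\phi\rangle$, so
$$
\bigl(\partial_t+(\Lambda^\eps)^*+J\bigr)u=Ju\leq c_{d,\alpha}(\delta\rho)^{-d-\alpha}\langle\phi\rangle\leq M\rho^{-d-\alpha}, \qquad M:=1\vee c_{d,\alpha}\delta^{-d-\alpha}\langle\phi\rangle.
$$
By Claim \ref{claim_super}, Lemma \ref{lem_comp} applies to $v=u-M\Phi$ with $\mathcal E=0$. As $v(0)\leq0$, it gives
$$
T_t^\eps\bigl[\Phi_\tau(\cdot-x)\bigr]\leq M\Phi_{t+\tau}(\cdot-x).
$$
Integrate this against $f(x)dx$, where $0\leq f\in L^1$, and let $\tau\downarrow0$. Since $\Phi_\tau*f\to\langle\phi\rangle f$ in $L^1$, we arrive at
\begin{equation}
\label{ub_eps}
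0\leq T^\eps_tf\leq C\,\Phi_t*f, \qquad t>0, \quad \eps>0.
\end{equation}
By duality and Proposition \ref{prop_lim}, $0\leq e^{-t\Lambda}h\leq C\,\Phi_t*h$ for $0\leq h\in L^1$. A bounded operator from $L^1$ to $L^\infty$ has a bounded integral kernel (the Dunford-Pettis Theorem), and by the last inequality the kernel of $e^{-t\Lambda}$ lies a.e.\,between $0$ and $C\Phi_t(x-y)$. Theorem \ref{thm_ub} is proved. \hfill\qed

\begin{remark}
Theorem 3.2 of \cite{KS} also states that the constant in Theorem \ref{thm_ub} can be taken close to $1$ when $t^{-\frac1\alpha}|x|$ is large. We do not need this, but it follows quickly. Let $q_s:=e^{-sA}(x,\cdot)$ and $\rho:=(s^{\frac2\alpha}+|y-x|^2)^{\frac12}$. It is known that $|\nabla q_s|\leq C\rho^{-1}q_s$, see \cite{BJ}. As in Claim \ref{claim_super}, $\dv(b_\eps q_s)$ is negative only where $|y|\geq c\rho$, and there $|x|\leq|y|+\rho\leq C|y|$. Thus $-\dv(b_\eps q_s)\leq C|x|^{1-\alpha}s^{-\frac1\alpha}q_s$. For $0\leq f\in C_c^\infty$, the Duhamel formula and \eqref{ub_eps} now give
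$$
T_t^\eps f-e^{-tA}f=-\int_0^tT^\eps_{t-s}\dv(b_\eps e^{-sA}f)ds\leq Ct^{1-\frac1\alpha}e^{-tA}\bigl(|\cdot|^{1-\alpha}f\bigr).
$$
Therefore $e^{-t\Lambda}(x,y)\leq\bigl(1+C(t^{-\frac1\alpha}|x|)^{1-\alpha}\bigr)e^{-tA}(x,y)$ for $x\neq0$.
\end{remark}

\section{Proof of Theorem \ref{thm_ubw}: The upper bound with weight}

\label{sect_ubw}

In this section and the next, $0\leq f\in C_c^\infty$ is fixed and
$$
F:=\phi*f.
$$
The constants do not depend on $f$. Our goal is to show that $T_1^\eps f\approx\psi_1F$ up to errors that tend to $0$ in $L^1$ as $\eps\downarrow0$.

\medskip

\textbf{1.}~We first construct the barriers for both bounds. The function $\phi$ satisfies
\begin{equation}
\label{phi_prop}
|\nabla\phi|+|\nabla^2\phi|\leq C\phi, \qquad \phi(y)\phi(z)\leq C\phi(y+z), \qquad \phi*\phi\leq C\phi.
\end{equation}
(The second inequality comes from $1+|y+z|^2\leq2(1+|y|^2)(1+|z|^2)$. For the third, note that one of $|z|$, $|y-z|$ is at least $\frac{|y|}{2}$.) Consequently,
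\begin{equation}
\label{F_prop}
|\nabla F|+|\nabla^2F|\leq CF, \qquad F(y)\phi(z)\leq CF(y+z), \qquad \phi*F\leq CF.
\end{equation}
In particular, $F(0)\phi\leq CF$, and $F(y+z)\approx F(y)$ for $|z|\leq1$.

Fix $\chi\in C_c^\infty(B_{1/2})$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/4}$. Define
$$
w^\pm:=F(0)\chi\,\bigl(|y|^\beta\pm|y|^\gamma\bigr)+(1-\chi)F \in W^{2,1}.
$$

\begin{lemma}
\label{lem_bar}
There is $\lambda=\lambda(d,\alpha,\kappa)>0$ such that, for $y\neq0$,
$$
w^\pm\approx\psi_1F, \qquad \Lambda^*w^+\leq CF, \qquad (\lambda+\Lambda^*)w^-\geq F.
$$
Moreover, $\mathcal E_\eps:=\sum_\pm|(\Lambda^\eps)^*w^\pm-\Lambda^*w^\pm|$ tends to $0$ in $L^1$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
On $B_{1/2}$ we have $F\approx F(0)$ and $|y|^\gamma\leq2^{\beta-\gamma}|y|^\beta$, where $2^{\beta-\gamma}<1$. Hence $w^\pm\approx(\chi|y|^\beta+1-\chi)F\approx\psi_1F$.

The function $G:=(1-\chi)F$ satisfies $G+|\nabla G|+|\nabla^2G|\leq CF$. It vanishes on $B_{1/4}$, while $b$ and $\dv b$ are bounded outside this ball. So $|\dv(bG)|\leq CF$. Splitting the integral for $AG$ at $|z|=1$ and using \eqref{F_prop}, we find
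$$
|AG(y)|\leq C\sup_{|z|\leq1}|\nabla^2G(y+z)|+CF(y)+C(\phi*F)(y)\leq CF(y).
$$
Thus $\Lambda^*G=O(F)$.

Next, for $\sigma\in\{\beta,\gamma\}$,
\begin{equation}
\label{cut}
\Lambda^*(\chi|y|^\sigma)=m(\sigma)\chi|y|^{\sigma-\alpha}+O(\phi).
\end{equation}
Indeed, on $B_{1/8}$ this follows from \eqref{power}: the function $(1-\chi)|y|^\sigma$ vanishes on $B_{1/4}$ and $\sigma<\alpha$, so $\Lambda^*\bigl((1-\chi)|y|^\sigma\bigr)$ is bounded on $B_{1/8}$. On $B_1\setminus B_{1/8}$ all terms in \eqref{cut} are bounded. Outside $B_1$, the left-hand side equals $-\nu*(\chi|\cdot|^\sigma)=O(\phi)$.

Since $m(\beta)=0$, $m(\gamma)<0$ and $F(0)\phi\leq CF$, we conclude that for some $C_0=C_0(d,\alpha,\kappa)$
$$
\Lambda^*w^+\leq C_0F, \qquad \Lambda^*w^-\geq|m(\gamma)|F(0)\chi|y|^{\gamma-\alpha}-C_0F.
$$
As $\gamma<\alpha$, there is $r=r(d,\alpha,\kappa)\in\,]0,\frac14]$ such that $|m(\gamma)|F(0)|y|^{\gamma-\alpha}\geq(C_0+1)F$ on $B_r$. Outside $B_r$ we have $w^-\geq c\,r^\beta F$, so there $\lambda w^-\geq(C_0+1)F$ if $\lambda$ is large. This proves $(\lambda+\Lambda^*)w^-\geq F$.

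Finally, $(\Lambda^\eps)^*w^\pm-\Lambda^*w^\pm=\dv\bigl((b_\eps-b)w^\pm\bigr)$ tends to $0$ at every $y\neq0$. It is dominated by $C\bigl(|y|^{1-\alpha}|\nabla w^\pm|+|y|^{-\alpha}w^\pm\bigr)\in L^1$.
\end{proof}

\textbf{2.}~We now prove \eqref{ubw}. The resolvent
$$
R_\eps:=\bigl(\lambda+(\Lambda^\eps)^*\bigr)^{-1}=\int_0^\infty e^{-\lambda s}T_s^\eps ds
$$
preserves positivity and has norm at most $\lambda^{-1}$ in $L^1$. For $0\leq s\leq\frac12$, \eqref{ub_eps} gives $T^\eps_{1-s}f\leq CF$, and hence $T_1^\eps f\leq CT_s^\eps F$. Averaging over $s$, we get
$$
T_1^\eps f\leq CR_\eps F.
$$
By Lemma \ref{lem_bar}, $F\leq\bigl(\lambda+(\Lambda^\eps)^*\bigr)w^-+\mathcal E_\eps$. Since $w^-\in W^{2,1}$ belongs to the domain of $(\Lambda^\eps)^*$,
$$
T_1^\eps f\leq Cw^-+CR_\eps\mathcal E_\eps, \qquad \|R_\eps\mathcal E_\eps\|_1\to0.
$$
Pairing with $0\leq h\in C_c^\infty$ and letting $\eps\downarrow0$, we obtain
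$$
\langle e^{-\Lambda}h,f\rangle\leq C\langle h,w^-\rangle\leq C\iint f(x)\phi(x-y)\psi_1(y)h(y)\,dxdy.
$$
As $f$ and $h$ are arbitrary, $e^{-\Lambda}(x,y)\leq C\phi(x-y)\psi_1(y)$ a.e. By the reductions in Section \ref{sect_res}, Theorem \ref{thm_ubw} is proved. \hfill\qed

\section{Proof of Theorem \ref{thm_lbw}: The lower bound}

\label{sect_lb}

This time we take $Jv:=c_{d,\alpha}\,\phi*v$. This is admissible in Lemma \ref{lem_comp}, because $c_{d,\alpha}\phi\leq\nu$. Let $u(t):=T_t^\eps f$.

\begin{claim}
\label{claim_source}
$Ju(t)\geq c_1F$ for all $0<t\leq1$, with $c_1=c_1(d,\alpha,\kappa)>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_source}]
By \eqref{ub_eps}, $T_t^\eps$ has a kernel: $T_t^\eps f(z)=\int f(x)p(x,z)dx$, where $0\leq p(x,z)\leq C|x-z|^{-d-\alpha}$ for $t\leq1$. Since $T_t^\eps$ conserves mass, $\int p(x,z)dz=1$ for a.e.\,$x$. So there is $R=R(d,\alpha,\kappa)$ such that
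$$
\int_{|z-x|\leq R}p(x,z)dz\geq1-CR^{-\alpha}\geq\frac12 \quad\text{ for a.e.\,}x.
$$
For $|z-x|\leq R$ we have $\phi(y-z)\geq c\,\phi(y-x)$ by \eqref{phi_prop}. Therefore
$$
(\phi*u(t))(y)=\iint f(x)p(x,z)\phi(y-z)\,dzdx\geq\frac c2\int f(x)\phi(y-x)dx=\frac c2F(y). \qedhere
$$
\end{proof}

Put $L:=\partial_t+(\Lambda^\eps)^*+J$. By Claim \ref{claim_source}, $Lu=Ju\geq c_1F$ for $0<t\leq1$. On the other hand, Lemma \ref{lem_bar} and \eqref{F_prop} give, for the same $t$,
$$
L(tw^+)=w^++t\bigl((\Lambda^\eps)^*w^++Jw^+\bigr)\leq C_1F+\mathcal E_\eps, \qquad C_1=C_1(d,\alpha,\kappa).
$$
Let $\theta:=c_1/C_1$ and $v:=\theta tw^+-u$. Then $Lv\leq\theta\mathcal E_\eps$ and $v(0)=-f\leq0$. By Lemma \ref{lem_comp},
$$
\|(\theta w^+-T_1^\eps f)_+\|_1\leq\theta\|\mathcal E_\eps\|_1\to0 \quad\text{ as }\eps\downarrow0.
$$
Hence, for every $0\leq h\in C_c^\infty$,
$$
\langle e^{-\Lambda}h,f\rangle\geq\theta\langle h,w^+\rangle\geq c\iint f(x)\phi(x-y)\psi_1(y)h(y)\,dxdy.
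$$
So $e^{-\Lambda}(x,y)\geq c\,\phi(x-y)\psi_1(y)$ a.e., and Theorem \ref{thm_lbw} is proved. \hfill\qed

\section{Construction of the semigroup $e^{-t\Lambda}$ in $L^r$, $1\leq r<\infty$}

\label{sect_constr}

\begin{proof}[Proof of Proposition \ref{prop_eps}]
Let $X$ be $L^r$ or $W^{n,1}$. The operator $e^{-tA}$ is the convolution with $t^{-\frac d\alpha}q(t^{-\frac1\alpha}\cdot)$, where $q$ is a probability density in $W^{2,1}$. Thus $\|Ae^{-tA}\|_{X\to X}\leq Ct^{-1}$, so that $e^{-tA}$ is holomorphic in $X$, and $\|\nabla e^{-tA}\|_{X\to X}\leq Ct^{-\frac1\alpha}$. The last bound yields
$$
\|\nabla(\mu+A)^{-1}\|_{X\to X}\leq C\mu^{\frac1\alpha-1}\to0 \quad\text{ as }\mu\uparrow\infty.
$$
So $b_\eps\cdot\nabla$ and $\dv(b_\eps\,\cdot\,)$ are $A$-bounded in $X$ with relative bound $0$. Under such a perturbation, the generator of a holomorphic semigroup remains one, with the same domain \cite[Theorem III.2.10]{EN}. This defines $P_t^\eps$ and $T_t^\eps$ in every $X$. The space $\mathcal D$ lies in all the domains, and the semigroups in different $X$ agree on $\mathcal D$ by uniqueness for the Cauchy problem. This gives the stated regularity. The duality relation follows by differentiating $s\mapsto\langle P^\eps_{t-s}h,T_s^\eps f\rangle$, and conservation of mass follows from $\langle(\Lambda^\eps)^*v\rangle=0$, $v\in\mathcal D$.

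Lemma \ref{lem_comp} with $J=0$ and $v=-T_t^\eps f$, $0\leq f\in\mathcal D$, shows that $T_t^\eps$ preserves positivity. Since it conserves mass, it is an $L^1$ contraction. By duality, $P_t^\eps$ preserves positivity and does not increase the $L^\infty$ norm. Further, $\frac{d}{dt}\langle P_t^\eps h\rangle=-\langle\dv b_\eps,P_t^\eps h\rangle$ for $h\in\mathcal D$. So, by \eqref{b_est},
\begin{equation}
\label{mass}
\|P_t^\eps h\|_1+(d-\alpha)\int_0^t\|U_\eps P_s^\eps h\|_1ds\leq\|h\|_1
\end{equation}
for $0\leq h\in\mathcal D$, and then for all $0\leq h\in L^1$ by density. In particular, $P_t^\eps$ is a contraction in $L^1$ and, by interpolation, in every $L^r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_lim}]
Let $h\in\mathcal D$ and $u(t):=P_t^\eps h$. Differentiating the equation in $x$, we get $(\partial_t+\Lambda^\eps)\nabla u=(Db_\eps)\nabla u$. By the Duhamel formula, the positivity of $P_t^\eps$ and \eqref{b_est},
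$$
|\nabla u(t)|\leq P_t^\eps|\nabla h|+\int_0^tP^\eps_{t-s}\bigl(U_\eps|\nabla u(s)|\bigr)ds.
$$
Multiply by $(d-\alpha)U_\eps$, integrate over $[0,T]\times\R^d$, and apply \eqref{mass} to both terms on the right. For the finite quantity $I:=\int_0^T\|U_\eps\nabla u\|_1dt$ this gives $(d-\alpha)I\leq\|\nabla h\|_1+I$. Since $d-\alpha>1$,
\begin{equation}
\label{grad}
\int_0^\infty\|U_\eps\nabla P_t^\eps h\|_1dt\leq\frac{\|\nabla h\|_1}{d-\alpha-1}.
\end{equation}
Now let $0<\eps<\eta$. Since $\alpha<2$,
$$
|b_\eps-b_\eta|=U_\eps|x|\Bigl(1-\frac{|x|_\eps^\alpha}{|x|_\eta^\alpha}\Bigr)\leq U_\eps|x|\Bigl(1-\frac{|x|_\eps^2}{|x|_\eta^2}\Bigr)\leq U_\eps\frac{\eta|x|}{|x|^2+\eta}\leq\sqrt\eta\,U_\eps.
$$
By the Duhamel formula and \eqref{grad}, for all $t\geq0$,
$$
\|P_t^\eps h-P_t^\eta h\|_1=\Bigl\|\int_0^tP^\eta_{t-s}\bigl((b_\eps-b_\eta)\cdot\nabla P_s^\eps h\bigr)ds\Bigr\|_1\leq\frac{\sqrt\eta\,\|\nabla h\|_1}{d-\alpha-1}.
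$$
Also, $\|P_t^\eps h-P_t^\eta h\|_\infty\leq2\|h\|_\infty$. So $P_t^\eps h$ is Cauchy in every $L^r$, $1\leq r<\infty$, uniformly in $t\geq0$. Since $\mathcal D$ is dense in $L^r$ and the $P_t^\eps$ are contractions, the same is true for all $h\in L^r$. The semigroup law, strong continuity, positivity and contractivity pass to the limit.
\end{proof}

\end{document}
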